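\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}

\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\Pp}{\mathbb P}
\newcommand{\Dc}{\mathcal D}
\newcommand{\Lc}{\mathcal L}
\newcommand{\Vc}{\mathcal V}
\newcommand{\hx}{\hat x}
\newcommand{\hy}{\hat y}
\newcommand{\hf}{\hat f}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\hol}{hol}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\title{\bf On the hyperbolicity of saddle measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $f$ be a holomorphic endomorphism of $\Pp^2(\C)$ of degree $d$. We show that an ergodic measure of entropy $\log d$ whose points lie on Fatou disks has a negative Lyapunov exponent, unless $f$ permutes an algebraic family of curves and acts on it with a Siegel disk or a Herman ring. We deduce a classification of the Fatou disks that do not degenerate under iteration.
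\end{abstract}

\noindent Keywords: holomorphic dynamics, Lyapunov exponents, Fatou disks, rigidity.\\
Classification: 32H50, 37F80, 37D25.

\section*{Introduction}

Let $f$ be a holomorphic endomorphism of $\Pp^2=\Pp^2(\C)$ of degree $d\ge2$, with Green current $T$ and equilibrium measure $\mu=T\wedge T$. Two kinds of objects have been proposed to describe the Julia set outside the support of $\mu$. The first are the \emph{Fatou disks}, that is, the holomorphic maps $\phi:\D\to\Pp^2$ for which $(f^n\circ\phi)$ is a normal family. The second are the \emph{saddle measures}, whose Lyapunov exponents satisfy $\chi_1<0<\chi_2$. For hyperbolic maps, J.E.~Forn{\ae}ss and N.~Sibony showed that the two descriptions agree \cite{FS3}.

For a general map, H.~de Th\'elin \cite{DT} studied the invariant measures $\nu=T\wedge S$, where $S$ is a cluster value of
\[
S_n=\frac1n\sum_{j<n}d^{-j}f^j_*[\ell]
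\]
and $\ell$ is a line. He proved that their entropy is at least $\log d$, that $\chi_2\ge\frac12\log d$, and that $\chi_1\le0$ outside $\supp\mu$ when $\nu$ charges no curve. The last inequality is not always strict: he gave an example with $\chi_1=0$, built from a Siegel disk. Strict negativity has since been obtained for certain attracting sets \cite{Ta,Da}.

The aim of this article is to show that, in the presence of Fatou disks, an exponent can vanish only as it does in that example. We measure the size of the Fatou disks through $x$ by
\[
\rho(x)=\sup\{\|\phi'(0)\| : \phi\text{ is a Fatou disk and }\phi(0)=x\}.
\]

\begin{definition}
A \emph{rotating family} for $f$ is a non-constant algebraic family $(C_b)_{b\in\Pp^1}$ of curves, with irreducible general member, such that $f^N(C_b)=C_{R(b)}$ for some $N\ge1$ and some rational map $R$ of degree $d^N$ having a Siegel disk or a Herman ring $U$.
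\end{definition}

\begin{theorem}\label{th1}
Let $\nu$ be an ergodic measure of entropy at least $\log d$, and assume that $\rho>0$ on a set of positive measure. Then either $\nu$ is a saddle measure, or $\chi_1=0$ and $f$ has a rotating family such that $\nu$ charges $\bigcup_{b\in U}C_b$.
\end{theorem}

Nothing is assumed about the position of $\nu$ with respect to $\supp\mu$, to the critical set or to algebraic curves. A rotating family defines a pencil or a web invariant under $f^N$, and the maps with such a structure have been classified \cite{DJ,FP}. For all other maps, the two descriptions above agree on de Th\'elin's measures.

\begin{theorem}\label{th2}
Assume that $f$ has no rotating family, and let $\nu=T\wedge S$ be as above. For $\nu$-almost every $x$, we have $\chi_1(x)<0$ if and only if $\rho(x)>0$.
\end{theorem}

The next result concerns the trace measure $\sigma_T=T\wedge\omega$, where $\omega$ is the Fubini--Study form. It is an analogue, inside the Julia set, of the classification of recurrent Fatou components \cite{FS2}. It also bears on a question of R.~Dujardin about the link between saddle measures and the dynamics along $T$ \cite[Question 3.8]{Du1}.

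\begin{theorem}\label{th3}
Assume that $f$ has no rotating family. For $\sigma_T$-almost every $x$ such that
\[
\liminf_{n\to\infty}\frac1n\sum_{j<n}\rho(f^j(x))>0,
\]
the orbit of $x$ equidistributes towards an ergodic saddle measure of entropy $\log d$, and $x$ lies on a Pesin stable manifold of this measure.
\end{theorem}

A map with a rotating family has infinitely many periodic curves, whereas a very general map has none \cite{Fa}. Hence:

\begin{corollary}
The conclusions of Theorems \ref{th2} and \ref{th3} hold for every $f$ without periodic curves, and in particular for a very general $f$.
\end{corollary}

We do not prove that Fatou disks exist. By \cite{Du2} they can be missing outside $\supp\mu$. We do not know whether the hypothesis on $\rho$ in Theorem \ref{th1} can be replaced by $\nu(\supp\mu)=0$.

That a zero exponent forces rigidity is the theme of the invariance principle \cite{AV}. For complex surfaces and for holomorphic partially hyperbolic systems, see \cite{CD} and \cite{XZ}. We do not use these results. Lemma \ref{cond} and the holonomy arguments follow E.~Bedford, M.~Lyubich and J.~Smillie \cite{BLS} and S.~Daurat \cite{Da}. Lemma \ref{cross} is close to arguments of \cite{Du2}, and inverse branches along disks are controlled in the spirit of \cite{BBD}.

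The text is organized as follows. Section 1 contains reminders. In Section 2 we lift a measure with $\chi_1=0$ to the space of Fatou disks. In Section 3 we attach to each past orbit a holomorphic coordinate transverse to the unstable manifold. In Section 4 the Hartogs phenomenon shows that, on a set of positive measure, this coordinate does not depend on the past. We deduce in Section 5 that the unstable manifolds are algebraic, and in Section 6 that they form a rotating family. Theorems \ref{th2} and \ref{th3} are proved in Section 7, and Section 8 gives examples.

\section{Fatou disks and Pesin theory}

\subsection{Fatou disks}

Write $T=\omega+dd^cG$ with $G$ continuous, and recall that $f^*T=dT$. For a holomorphic curve $\Gamma$, put $T_\Gamma=T\wedge[\Gamma]$. This measure has no atom and depends continuously on $\Gamma$. We write $D_r$ for the disk of radius $r$ centred at $0$ in $\C$.

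A map $\phi$ is a Fatou disk if and only if $\phi^*T=0$. In that case it lifts to the zero set of the homogeneous Green function, a compact subset of $\C^3\setminus\{0\}$ \cite{FS1,Ue}. Consequently:
\begin{itemize}
\item the space $\Dc$ of Fatou disks, constants included, is compact;
\item $\rho$ is bounded and upper semicontinuous;
\item an entire curve on which $T$ vanishes is constant.
\end{itemize}
The map $F(\phi)=f\circ\phi$ acts continuously on $\Dc$.

\subsection{Unstable manifolds}

Let $\nu$ be ergodic with $-\infty<\chi_1\le0<\chi_2$. Let $(\hf,\hat\nu)$ be its natural extension, whose points are the histories $\hx=(x_{-n})_{n\ge0}$, with $x=x_0$.

For almost every $\hx$, the histories that approach $\hx$ exponentially fast in the past form a Riemann surface isomorphic to $\C$ (see \cite{QXZ} and \cite[\S2]{BLS}). We identify it with $\C$, with $\hx$ at the origin. Projection to $\Pp^2$ then gives an entire curve $\xi_{\hx}$, normalized by $\|\xi_{\hx}'(0)\|=1$, such that
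\[
f\circ\xi_{\hx}(z)=\xi_{\hf\hx}(\lambda(\hx)z).
\]
Put $T_{\hx}=\xi_{\hx}^*T$. Since $\chi_2>0$, the origin belongs to the support of $T_{\hx}$.

We use the Ledrappier--Young theory for endomorphisms \cite{QZ,QXZ}. It provides a measurable partition $\eta$ with the following properties. The atom $\eta(\hx)$ is a bounded neighbourhood of $\hx$ in its unstable manifold, the partitions $\hf^{-n}\eta$ increase to the partition into points, and $H(\hf^{-n}\eta\,|\,\eta)=nh_\nu(f)$.

\begin{lemma}\label{cond}
We have $h_\nu(f)\le\log d$. If equality holds, the conditional measures of $\hat\nu$ on $\eta$ are the normalized restrictions of the $T_{\hx}$.
\end{lemma}

\begin{proof}
Let $t(\hx)=T_{\hx}(\eta(\hx))\in(0,\infty)$. The proportion of $(\hf^{-n}\eta)(\hx)$ in $\eta(\hx)$ for $T_{\hx}$ is $q_n=d^{-n}\,t\circ\hf^n/t\le1$. Hence $\int\log q_n\,d\hat\nu=-n\log d$. The same proportion $p_n$ for the conditional measure satisfies $\int\log p_n\,d\hat\nu=-nh_\nu(f)$, and $\int q_n/p_n\,d\hat\nu\le1$. Jensen's inequality gives the bound. In case of equality it gives $p_n=q_n$ for every $n$.
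\end{proof}

The atoms of the partitions $\hf^n\eta$ exhaust the unstable manifolds. So when $h_\nu(f)=\log d$ we have two consequences.
\begin{itemize}
\item[(U1)] A null set for $\hat\nu$ is $T_{\hx}$-null for almost every $\hx$.
\item[(U2)] For almost every $\hx$ in a measurable set $\Lambda$, each neighbourhood of $\hx$ in its unstable manifold meets $\Lambda$ in a set of positive $T_{\hx}$-measure.
\end{itemize}
We call a point \emph{typical} if it satisfies the almost sure statements in use, including the ergodic theorem for the sets under consideration.

\section{A measure on the space of disks}

Let $\nu$ be as in Theorem \ref{th1}. Ruelle's inequality gives $\chi_2>0$. The tangent vector of a Fatou disk has bounded iterates, so $\chi_1\le0$. \emph{Until the end of Section 6 we assume that $\chi_1=0$.} In particular $\log|\Jac f|$ is integrable, and $\nu$ does not charge the critical set.

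\subsection{Construction of the measure}

Off the critical set, $\{\rho>0\}$ is forward invariant, so it has full measure. A Fatou disk centred at a typical $x$ is tangent to the slow Oseledets line $E(x)$. Therefore
\[
\log\rho(f(x))-\log\rho(x)\ge\log\|Df|_{E(x)}\|.
\]
The right side has integral $\chi_1=0$. The left side is a coboundary bounded below by an integrable function, so it also has integral zero. Equality thus holds almost everywhere. In other words, $F$ sends a disk realizing $\rho(x)$ to a disk realizing $\rho(f(x))$.

Choose such a disk measurably in $x$. This lifts $\nu$ to $\Dc$. A cluster value of the Ces\`aro means of this lift under $F$ is invariant and projects to $\nu$. The integral of $\|\phi'(0)\|$ against it equals $\int\rho\,d\nu>0$. Passing to an ergodic component, we get an $F$-invariant ergodic measure $\Pi$ on $\Dc$ such that $\phi(0)$ has law $\nu$ and $\phi'(0)\neq0$ almost surely.

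\subsection{The disks do not cross}

\begin{lemma}\label{cross}
For $r>0$ small enough, the following hold.
\begin{enumerate}
\item For $\Pi\times\Pi$-almost every $(\phi,\phi^*)$, the sets $\phi(D_r)$ and $\phi^*(D_r)$ are disjoint.
\item Let $\phi,\phi^*\in\supp\Pi$ and $\zeta,\zeta^*\in D_r$, with $\phi(\zeta)=\phi^*(\zeta^*)$ and $\phi'(\zeta)\ne0$. Then $\phi^*=\phi\circ\gamma$ near $\zeta^*$, for a holomorphic germ $\gamma$ sending $\zeta^*$ to $\zeta$.
\item Almost every $\phi$ is an immersion on $D_r$, and $\phi(D_r)$ avoids the critical set.
\end{enumerate}
\end{lemma}

\begin{proof}
Since the entropy is positive, the Brin--Katok theorem \cite{BK} gives $\epsilon>0$ such that
\[
\nu\{y:\ \dist(f^nx,f^ny)\le\epsilon\text{ for all }n\ge0\}=0
\]
for a set of $x$ of positive measure. By ergodicity this holds for almost every $x$. Take $r$ so small that $\phi(D_r)$ has diameter less than $\epsilon/2$ for every $\phi\in\Dc$. If two such sets meet, the orbits of their centres stay $\epsilon$-close. This proves (1). An isolated intersection persists under perturbation, so (2) follows from (1).

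The distance from $0$ to the zero set of $\phi'$ in $\overline\D$ (taken to be $1$ if there is no zero) does not increase under $F$. It is therefore almost surely a positive constant, and we take $r$ below it.

Suppose now that $\phi$ is typical and that $c=\phi(\zeta)$ is critical, with $\zeta\in D_r$. Let $\Delta$ be the germ of $\phi$ at $\zeta$. It is mapped isomorphically onto the smooth germ $f(\Delta)$. It is not contained in the critical set, because $\phi(0)$ is not critical. As the local degree of $f$ at $c$ is at least $2$, the curve $f^{-1}(f(\Delta))$ has another branch at $c$. Every $\phi^*$ close to $\phi$ meets this branch, so $f\circ\phi^*(D_r)$ meets $f\circ\phi(D_r)$. This contradicts (1).
\end{proof}

We also take $r$ so small that each $\phi(D_r)$ lies well inside a standard affine chart. Let $\nu_\zeta$ be the law of $\phi(\zeta)$ under $\Pi$. It is invariant and ergodic.

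\begin{lemma}\label{nuzeta}
For $\zeta\in D_r$, the measure $\nu_\zeta$ has entropy $\log d$ and its exponents satisfy $\chi_1=0<\chi_2$.
\end{lemma}

\begin{proof}
Consider the factor map $\phi\mapsto\phi(\zeta)$ on $\supp\Pi$, and the fibre containing a typical $\phi$. By Lemma \ref{cross} and equicontinuity, all elements of this fibre have the form $\phi\circ\gamma$ on a fixed disk around $\zeta$. Their iterates are $(f^n\circ\phi)\circ\gamma$, and $(f^n\circ\phi)$ is equicontinuous. So the fibre has zero topological entropy. The Ledrappier--Walters inequality \cite{LW} gives $h_{\nu_\zeta}(f)\ge h_\Pi(F)\ge\log d$, and then $\chi_2>0$.

In affine charts, $\log|\Jac f\circ\phi|$ is harmonic and bounded above on $D_r$. By Harnack's inequality, it is integrable at $\zeta$. The iterates of the vector $\phi'(\zeta)$ are bounded and, by recurrence, do not tend to $0$. Hence $\chi_1=0$. Lemma \ref{cond} shows that the entropy is exactly $\log d$.
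\end{proof}

\subsection{Choice of a parameter on the disks}\label{param}

Put
\[
\psi(\zeta)=-\int G(\phi(\zeta))\,d\Pi(\phi).
\]
This function is smooth, and $dd^c\psi=\int\phi^*\omega\,d\Pi>0$ on $D_r$. For typical $\phi$, the Birkhoff averages of $-G$ along the orbit of $\phi(\zeta)$ converge to $\psi(\zeta)$. By equicontinuity this holds for all $\zeta$ at once. The same is true in negative time along a typical history.

\begin{lemma}\label{psi}
There is a disk $O\subset D_r$ with a holomorphic coordinate in which every holomorphic germ $\gamma$ from $O$ to $O$ satisfying $\psi\circ\gamma=\psi$ is a translation.
\end{lemma}

\begin{proof}
Such a germ is not constant, and it also preserves the function $s=|\psi_\zeta|^2/\psi_{\zeta\bar\zeta}$. If $d\psi\wedge ds\not\equiv0$, choose $O$ on which $(\psi,s)$ is injective. Then $\gamma$ is the identity.

Otherwise, on a small disk where $d\psi\ne0$, we have $s=s_0(\psi)$ with $s_0>0$. If $\kappa''/\kappa'=-1/s_0$, then $\kappa\circ\psi$ is harmonic. It is the real part of a local coordinate, and $\gamma$ preserves this real part.
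\end{proof}

Fix $\zeta_0\in O$ and put $m=\nu_{\zeta_0}$. Precompose all disks, and $\psi$, with a map $D_2\to O$ that sends $0$ to $\zeta_0$ and is affine in the coordinate of Lemma \ref{psi}.

If two typical disks meet, they differ by a germ $\gamma$, by Lemma \ref{cross}. Comparing forward Birkhoff averages gives $\psi\circ\gamma=\psi$, so $\gamma$ is a translation. In particular a typical disk is determined by its centre $x$, and we denote it by $\phi_x$. To summarize:
\begin{itemize}
\item[(A)] $\phi_x$ is an immersion of $D_2$ avoiding the critical set, $\phi_x(0)=x$, and $f\circ\phi_x=\phi_{f(x)}$.
\item[(B)] If $x,y$ are typical and $\phi_x(\zeta_1)=\phi_y(\zeta_2)$, then $\phi_x(\zeta_1+\zeta)=\phi_y(\zeta_2+\zeta)$ for small $\zeta$.
\item[(C)] For typical $\hx$ and all $\zeta$, we have $-\frac1n\sum_{j<n}G(\phi_{x_{-j}}(\zeta))\to\psi(\zeta)$. The only germs preserving $\psi$ are translations.
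\end{itemize}
Sections 3 to 5 deal with the measure $m$. Properties (U1) and (U2) apply to it by Lemma \ref{nuzeta}.

\section{Transverse coordinates}

\subsection{Construction}

\begin{proposition}\label{theta}
For almost every $\hx$ there are a ball around $x$, inverse branches $g_n$ of $f^n$ on this ball with $g_n(x)=x_{-n}$, a holomorphic function $\theta_{\hx}$ on it, and constants $C,c>0$, such that
\begin{equation}\label{shadow}
\dist\big(g_n(p),\phi_{x_{-n}}(\theta_{\hx}(p))\big)\le Ce^{-cn}\qquad\text{for all } p \text{ and } n.
\end{equation}
Moreover $\theta_{\hx}\circ\phi_x(\zeta)=\zeta$ for small $\zeta$, and $\theta_{\hf\hx}\circ f=\theta_{\hx}$ near $x$.
\end{proposition}

\begin{proof}
We read each disk in an affine chart. Let $\alpha(x)$ and $\beta(x)$ be the minima on $\overline\D$ of $\|\phi_x'\|$ and $|\Jac f\circ\phi_x|$. By Harnack's inequality, $\log\beta$ is integrable. Hence so is $\log\alpha\circ f-\log\alpha$. Both $\alpha$ and $\beta$ are therefore tempered, that is, subexponential along almost every orbit.

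The corona theorem \cite[Ch.~VIII]{Ga} gives a holomorphic vector $v_x$ on $\D$ with $\det(\phi_x',v_x)=1$, and with $\|v_x\|$ bounded by a fixed power of $1/\alpha(x)$ up to a constant. Put
\[
\Theta_x(\zeta,w)=\phi_x(\zeta)+wv_x(\zeta).
\]
There is a tempered $\kappa=\kappa(x)>0$ such that, for $|\zeta|<1/2$ and $|w|<\kappa$, the inverse branch of $f$ along $\phi_x$ is expressed, from $\Theta_{f(x)}$ to $\Theta_x$, as
\[
(\zeta,w)\longmapsto\big(\zeta+O(w/\kappa),\ b_x(\zeta)w+O(w^2/\kappa^2)\big),\qquad b_x=\frac1{\Jac f\circ\phi_x}.
\]
We have $\int\log|b_x(0)|\,dm=-\chi_2<0$. By dominated convergence, there is $s>0$ with $\int\sup_{D_s}\log|b_x|\,dm<0$. The products of these suprema along a typical history decay exponentially.

Start from $(\zeta_0,w_0)$ close to $(0,0)$. By induction, the successive images $(\zeta_n,w_n)$ are defined, $\zeta_n$ stays in $D_s$, and $|w_n|$ and $|\zeta_{n+1}-\zeta_n|$ decay exponentially. We set $g_n\circ\Theta_x=\Theta_{x_{-n}}(\zeta_n,w_n)$ and $\theta_{\hx}\circ\Theta_x=\lim\zeta_n$. The assertions follow.
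\end{proof}

By \eqref{shadow}, the curve $P_{\hx}=\{\theta_{\hx}=0\}$ is a local unstable manifold. A point $y\in P_{\hx}$ will always carry the history $\hy=(g_n(y))$.

\begin{lemma}\label{along}
If $\hx$ is typical and $y\in P_{\hx}$ has a typical history, then $\theta_{\hx}\circ\phi_y(\zeta)=\zeta$.
\end{lemma}

\begin{proof}
Near $0$ we have $\phi_{y_{-n}}=g_n\circ\phi_y$. By \eqref{shadow} and (C), the germ $\theta_{\hx}\circ\phi_y$ preserves $\psi$. So it is a translation, and it fixes $0$.
\end{proof}

\subsection{Comparison of two coordinates}

By Lusin's theorem, choose a compact set of typical histories, of positive measure, on which the constants of Proposition \ref{theta} are uniform and $\phi_x$, $\theta_{\hx}$ vary continuously. Fix $\hat a$ in the support of the restriction of $\hat m$ to this set.

Take coordinates $(u,w)$ centred at $a$, with $w=\theta_{\hat a}$ and $\phi_a(\zeta)=(0,\zeta)$. Take a bidisk $B=D_\delta\times D_\delta$ such that the $g_n$ and $\theta_{\hx}$ are defined on $3B$ for $\hx$ near $\hat a$ in our compact set.

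A \emph{block of precision $\epsilon$} is the intersection $\Lambda$ of the compact set with a small closed neighbourhood of $\hat a$. The neighbourhood is chosen so that, for $\hx\in\Lambda$, we have $|\theta_{\hx}-w|<\epsilon$ on $3B$ and $\phi_x$ is $\epsilon$-close to $\phi_a$ on $D_{2\delta}$. We always take $\epsilon$ much smaller than $\delta$, and we restrict the curves $P_{\hx}$ to $2B$.

Let $\hx,\hx^*\in\Lambda$ be typical. Write $\theta,\theta^*$ for their coordinates and $P,P^*$ for their local unstable manifolds. The set
\[
E=\{y\in P^*:\hy\in\Lambda\}
\]
has positive $T_{P^*}$-measure by (U2). For $y\in E$, the disk $\phi_y$ crosses $P$ transversally at a point $\hol(y)$ close to $a$, which depends continuously on $y$.

\begin{lemma}\label{holonomy}
The preimage under $\hol$ of a $T_P$-null set is $T_{P^*}$-null. The function $X=\theta-\theta^*$ is constant along $\phi_y$ for almost every $y\in E$, and
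\begin{equation}\label{shift}
\phi_y(\zeta)=\phi_{\hol(y)}(\zeta+X(y)).
\end{equation}
\end{lemma}

\begin{proof}
Let $\chi\ge0$ be a test function in $B$, equal to $1$ on $\frac12B$. Then $t=\int\chi\,T\wedge[w=0]$ is positive. For every holomorphic function $k$ on $B$ close enough to $w$, the integral $\int\chi\,T\wedge[k=0]$ lies between $t/2$ and $2t$.

Let $E'\subset E$ be compact, and put $E'_n=\{y\in E':\hf^n\hy\in\Lambda\}$. For $y\in E'_n$, let $g$ be the inverse branch of $f^n$ on $B$ that sends $f^n(y)$ to $y$. By \eqref{shadow}, $g$ is exponentially close to $\phi_y\circ\theta_{\hf^n\hy}$. For large $n$, both $\theta\circ g$ and $\theta^*\circ g$ are therefore within $O(\epsilon)$ of $w$. Since $f^{n*}T=d^nT$, we get
\[
\int_{g(B)}\chi\circ f^n\,dT_{P^*}\le2td^{-n}\le4\int_{g(B)}\chi\circ f^n\,dT_P.
\]
Distinct branches have disjoint images. Moreover $g(B)\cap P$ lies within $O(e^{-cn})$ of $\hol(y)$. Summing over the branches shows that $T_{P^*}(E_n')$ is at most $4$ times the $T_P$-measure of an $O(e^{-cn})$-neighbourhood of $\hol(E')$. Averaging over $n$ and using the ergodic theorem, we obtain
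\[
\hat m(\Lambda)\,T_{P^*}(E')\le4\,T_P(\hol(E')).
\]
This proves the first assertion.

By (U1), for almost every $y\in E$ the point $\hol(y)\in P$ then has a typical history. By (B), $\phi_y$ is a translate of $\phi_{\hol(y)}$. Lemma \ref{along} gives $\theta^*\circ\phi_y=\mathrm{id}$ and $\theta\circ\phi_{\hol(y)}=\mathrm{id}$. The other assertions follow.
\end{proof}

\section{Uniqueness of the transverse coordinate}

\begin{proposition}\label{unique}
There are a set $\Lambda$ of positive measure, contained in a block, and a holomorphic function $\theta$ on $2B$, such that $\theta_{\hx}=\theta-\theta(x)$ for all $\hx\in\Lambda$.
\end{proposition}

We argue by contradiction. If the statement fails, then in every block and for every typical $\hx^*$ there is a typical $\hx$ for which $X=\theta-\theta^*$ is not constant.

The idea is as follows. The disks are level curves of $X$, so they vary holomorphically along the unstable manifolds. The shift \eqref{shift} between two pasts then allows us to enlarge them indefinitely, which is absurd.

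\subsection{Holomorphic dependence of the disks}

Say that $\hx$ has property (H) if there is a holomorphic germ $\Phi_{\hx}:(\C^2,0)\to\Pp^2$ such that the set
\[
\{z:\Phi_{\hx}(z,\cdot)=\phi_{\xi_{\hx}(z)}\}
\]
has density $1$ at $0$ for $T_{\hx}$. This germ is unique. Property (H) is invariant, and
\begin{equation}\label{Phi}
f\circ\Phi_{\hx}(z,\zeta)=\Phi_{\hf\hx}(\lambda(\hx)z,\zeta).
\end{equation}

Take $\hx,\hx^*$ as above. Then $X$ is not constant on $P^*$: otherwise it would take the same value on infinitely many disks $\phi_y$, and hence would be constant. Since $X(\hol(y))=X(y)$, it is not constant on $P$ either.

So for almost every $y\in E$, the pair $(X,\theta^*)$ is a coordinate system at $y$, and $(X,\theta)$ is one at $\hol(y)$. By Lemma \ref{holonomy} and the Besicovitch density theorem, we may also assume that $y$ is a density point of $E$ and that $\hol(y)$ is a density point of $\hol(E)$. The germ defined by
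\[
X\circ\Phi(z,\zeta)=X(\xi_{\hy}(z)),\qquad\theta^*\circ\Phi(z,\zeta)=\zeta
\]
shows that $\hy$ has property (H). The analogous formula with $\theta$ gives (H) at the history of $\hol(y)$. By (U1) and ergodicity, (H) holds almost everywhere.

By recurrence, the germs $\Phi_{\hf^{-n}\hx}$ are defined on a fixed bidisk for infinitely many $n$. So \eqref{Phi} extends $\Phi_{\hx}$ to $\C\times D_s$ for some $s>0$. Let $r_0(\hx)$ be the largest $s$ such that $\Phi_{\hx}$ extends meromorphically to $\C\times D_s$. By \eqref{Phi}, $r_0\circ\hf\ge r_0$. Hence $r_0$ is almost everywhere constant.

This constant is finite. Otherwise every typical $\phi_x$ would extend to an entire curve. The $T$-mass of its restriction to a disk $D_s$ is multiplied by $d$ when $x$ is replaced by $f(x)$, so it vanishes by recurrence. The entire curve would then be constant.

\subsection{Extension of the disks}

We use the Hartogs--Levi theorem in the following form \cite{Si}. \emph{If $V\subset\C$ is a non-empty open set, a meromorphic function on}
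\[
\big(\C\times D(\zeta_1,s)\big)\cup\big(V\times D(\zeta_1,s')\big),\qquad 0<s<s',
\]
\emph{extends to $\C\times D(\zeta_1,s')$.} Indeed, we may take $V$ to be a disk. The second domain is then the envelope of holomorphy of the first.

Repeat the construction above in a block so precise that $|X|<r_0/2$. Choose $y\in E$ as before, with $y$ and $\hol(y)$ typical. Write $\Phi^*$ and $\Phi$ for the maps attached to their histories, and $\xi^*$, $\xi$ for the corresponding entire curves.

Put $A(z)=X(\xi^*(z))$. Let $\tau$ be the local biholomorphism fixing $0$ defined by $X(\xi(\tau(z)))=A(z)$. By \eqref{shift},
\begin{equation}\label{glue}
\Phi^*(z,\zeta)=\Phi(\tau(z),\zeta+A(z))
\end{equation}
holds for a sequence of values of $z$ tending to $0$. Hence it holds for all $z$ in a neighbourhood $V$ of $0$, and $|\zeta|<r_0/2$.

Let $z_1\in V$ and $s<r_0$. For $z$ close to $z_1$, the right side of \eqref{glue} is meromorphic for $\zeta\in D(-A(z_1),s)$. By the Hartogs--Levi theorem, $\Phi^*$ extends to $\C\times D(-A(z_1),r_0)$. These extensions agree with one another. Since $A$ is an open map, together they cover $\C\times D(-A(0),r_0+2\eta)$ for some $\eta>0$.

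Reading \eqref{glue} from right to left, we see that $\Phi$ extends to $V'\times D_{r_0+\eta}$ for a neighbourhood $V'$ of $0$. A second application of the theorem extends it to $\C\times D_{r_0+\eta}$. This contradicts the definition of $r_0$, and proves Proposition \ref{unique}.

\section{Algebraicity of the unstable manifolds}

\begin{proposition}\label{alg}
For $\hat m$-almost every $\hx$, the image of $\xi_{\hx}$ is contained in an algebraic curve.
\end{proposition}

The irreducible germs of curves in $\Pp^2$ form a Riemann surface with uncountably many components. Let $W=W(\hx)$ be the component containing the germs of $\xi_{\hx}$, and let $\iota:W\to\Pp^2$ be the natural map. Thus $W$ is the normalization of the maximal analytic continuation of the unstable manifold. It receives a non-constant map from $\C$, so it is $\C$, $\C^*$ or compact. We must show that it is compact. We still write $T$ for the measure $\iota^*T$ on $W$.

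The map $f$ induces a branched covering $W(\hx)\to W(\hf\hx)$ of degree $e(\hx)\le d^2$. Put $W_n=W(\hf^n\hx)$, and let $e_n$ be the degree of $f^n:W\to W_n$. We first bound these degrees from below, and then deduce that $W$ has finite area.

\subsection{Lower bound for the degree}

\begin{lemma}\label{degree}
We have $\int\log e\,d\hat m\ge\log d$.
\end{lemma}

\begin{proof}
Let $\Lambda$ and $\theta$ be given by Proposition \ref{unique}. We may assume that the points $x$ with $\hx\in\Lambda$ lie in a Euclidean ball $B_0\Subset2B$.

If $\hx$ and $\hf^k\hx$ belong to $\Lambda$, then $\theta\circ f^k-\theta$ is constant near $x$. It is therefore constant on the component of $B_0\cap f^{-k}(B_0)$ containing $x$. This open set is defined by two real polynomial inequalities of degree at most $2d^k$, so it has at most $e^{Ck}$ components \cite{Mi}. The constant thus belongs to a set $\mathcal C_k$ with at most $e^{Ck}$ elements.

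Fix $\eta>0$. The return time to $\Lambda$ is integrable. So there is $k_0$ such that, for a typical orbit and large $n$, the returns longer than $k_0$ occupy a total time at most $\eta n$ before time $n$. If $n$ is itself a return time, then $\theta(f^n(x))-\theta(x)$ is a sum of elements of the sets $\mathcal C_k$, one for each return.

Since addition is commutative, the short returns contribute only polynomially many possible sums. The long returns contribute at most $2^{\eta n}e^{C\eta n}$. Altogether, $\theta(f^n(x))-\theta(x)$ belongs to a set with at most $e^{C'\eta n}$ elements, which does not depend on the orbit.

Now fix a typical $\hx\in\Lambda$, and let $P=P_{\hx}$. By (U1), (U2) and the theorems of Birkhoff and Egorov, there is $c>0$ with the following property. For infinitely many $n$, there is a set $E_n\subset P$ with $T_P(E_n)\ge c$, made of points $y$ such that $\hy$ and $\hf^n\hy$ are in $\Lambda$ and the count above applies.

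Near these points, $f^n$ maps $P$ into one of at most $e^{C'\eta n}$ level curves of $\theta$ in $B_0$. Each level curve has bounded $T$-mass, and each of its points has at most $e_n$ preimages in $E_n$. Hence
\[
cd^n\le C''e_n\,e^{C'\eta n}.
\]
As $\frac1n\log e_n\to\int\log e\,d\hat m$ and $\eta$ is arbitrary, the lemma follows.
\end{proof}

\subsection{Finiteness of the area}

Assume that $W$ is not compact. This property is invariant, so we may assume that it holds almost surely.

We claim that $T(W)=\infty$. Indeed, $\iota^*\omega=\iota^*T-dd^c(G\circ\iota)$ with $G$ bounded. On $\C$ and $\C^*$ there are cut-off functions tending to $1$ whose Laplacians have mass tending to $0$. So finite $T$-mass would imply finite area. The map $\iota$ would then extend across the punctures, contrary to the maximality of $W$.

We now reach a contradiction in two cases, which by ergodicity are exhaustive.

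\paragraph{1) Almost surely, some $f^k:W\to W_k$ has a critical point.}
For the least such $k$, the critical points form a finite set attached to $W$. It defines a canonical exhaustion of $W$. If $W=\C$, we use the disks centred at its barycentre. If $W=\C^*$, we use the annuli symmetric about the circle given by the mean of $\log|z|$ over this set.

For $p\in W$, let $s(p)$ be the $T$-mass of the smallest closed member of the exhaustion containing $p$. This also defines a finite function $s(\hx)$. Choose $M$ with $\hat m(s\le M)\ge3/4$, and put $Q(W)=\{s\le M\}$. Then $T(Q(W))\le M$. Let $Q'(W)$ be the smallest closed member with $T$-mass at least $3M$.

The measure $T$ has locally bounded potentials on $W$. So there is a finite $K(W)$ such that every continuous $v$ of finite energy satisfies the Poincar\'e inequality
\begin{equation}\label{poincare}
\int_{Q'(W)}|v-\bar v|^2\,dT\le K(W)\int_Wdv\wedge d^cv,
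\end{equation}
where $\bar v$ is the mean of $v$ on $Q'(W)$.

Fix a typical $\hx$, and a test function $\chi$ on $P=P_{\hx}$ with $I=\int\chi^2dT_P>0$. On $W_n$, define $v_n\ge0$ by $v_n^2=d^{-n}f^n_*(\chi^2)$. Then $\int v_n^2\,dT=I$. By the Cauchy--Schwarz inequality and conformal invariance,
\[
\int dv_n\wedge d^cv_n\le d^{-n}\int d\chi\wedge d^c\chi.
\]
On the other hand,
\[
\int_{Q(W_n)}v_n^2\,dT=\int_{\{y\,:\,s(\hf^n\hy)\le M\}}\chi^2\,dT_P.
\]
By (U1) and the ergodic theorem, the Ces\`aro limit of this quantity is at least $3I/4$. It is therefore at least $I/2$ for a set of $n$ of lower density at least $1/2$.

Among these $n$ there is a sequence along which $K(W_n)$ is bounded, again by the ergodic theorem. Along it, \eqref{poincare} gives
\[
M\bar v_n^2\ge I/2-o(1)\qquad\text{and}\qquad3M\bar v_n^2\le I+o(1).
\]
This is impossible.

\paragraph{2) Almost surely, all the maps $W_n\to W_{n+1}$ are unramified.}
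By Lemma \ref{degree}, $e_n\to\infty$. So each $W_n$ is $\C^*$ and the maps are monomial. Let $M(\hx,t)$ be the $T$-mass of the annulus $\{|\log|z||\le t\}$ in $W$, for a coordinate $z$ equal to $1$ at $x$. Then
\[
M(\hf^n\hx,e_nt)=\frac{d^n}{e_n}\,M(\hx,t).
\]
Since $T(W)=\infty$, there are $M_0$, $t_0$ and a set $\Lambda'$ of positive measure on which $M(\cdot,1)\le M_0$ and $M(\cdot,t_0)>2M_0$.

By Lemma \ref{degree}, $\int\log(d/e)\,d\hat m\le0$. Apply Birkhoff's theorem if this integral is negative, and Atkinson's recurrence theorem \cite{At} if it is zero. For almost every $\hx\in\Lambda'$, we obtain infinitely many $n$ with $\hf^n\hx\in\Lambda'$ and $d^n/e_n\le2$. As soon as $e_n\ge t_0$, the formula above with $t=1$ gives a contradiction.

This proves Proposition \ref{alg}.

\section{Construction of the rotating family}

We return to the measure $\Pi$ and the original parametrization of the disks. For every $\zeta\in O$, almost every unstable manifold of $\nu_\zeta$ lies in an irreducible curve $C(\hx)$, and $f(C(\hx))=C(\hf\hx)$.

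\subsection{The algebraic family}

Let $k\subset\C$ be a countable algebraically closed field over which $f$ is defined. Let $\Vc(\hx)$ be the smallest $k$-subvariety containing $C(\hx)$ in the projective space of curves of the same degree. Two curves give the same variety exactly when they are conjugate under $\mathrm{Aut}(\C/k)$. So $\Vc(\hf\hx)$ is determined by $\Vc(\hx)$.

There are countably many such varieties. By ergodicity, those which occur form a cycle, of length $N$ say. On a member $\Vc$ of this cycle, $C\mapsto f^N(C)$ induces a dominant rational self-map $R$.

\emph{We have $\dim\Vc\ge1$ for some $\zeta\in O$.} Otherwise, each $\nu_\zeta$ and its unstable manifolds are carried by a curve defined over $k$. One such curve $Y$ occurs for uncountably many $\zeta$, hence for a sequence converging in $O$. Almost every disk is then contained in $Y$. But the disks are transverse to the unstable manifolds. So, for these $\zeta$, the measure $\nu_\zeta$ is carried by the singular points of $Y$. This contradicts its positive entropy. We fix $\zeta$ with $\dim\Vc\ge1$.

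\emph{We have $\dim\Vc\le1$.} Let $\delta$ be the degree of the curves in $\Vc$, and choose $n$ with $d^{nN}>\delta^2$. A general $C\in\Vc$ has the same degree as $f^{nN}(C)$, so $f^{nN}$ has degree $d^{nN}$ on $C$. For general $x\in C$, the curve $C$ therefore contains $d^{nN}$ points of the finite set $f^{-nN}(f^{nN}(x))$. If $\dim\Vc\ge2$, infinitely many such curves pass through a general $x\in\Pp^2$. Two of them contain the same $d^{nN}$ points, contrary to B\'ezout's theorem.

Let $Z$ be the normalization of $\Vc$. We get curves $(C_b)_{b\in Z}$ and a holomorphic map $R:Z\to Z$ with $f^N(C_b)=C_{R(b)}$. The incidence surface $\mathcal I=\{(b,p):p\in C_b\}$ is generically finite over $\Pp^2$. So $(R,f^N)$ has degree $d^{2N}$ on $\mathcal I$. Its degree on the curves $C_b$ is $d^N$, hence $\deg R=d^N$.

\subsection{The rotation domain}

Take a typical history of disks, ending with $\phi$, such that the unstable manifold at $x=\phi(\zeta)$ lies in a curve $C_b$. This curve is not defined over $k$. Since the conditional measures have no atoms, $x$ is a smooth point of $C_b$ and lies on no curve defined over $k$. In particular $\mathcal I\to\Pp^2$ is a local biholomorphism at $(b,x)$.

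Let $Y$ be the normalization of the component through $(b,\zeta)$ of
\[
\{(b',\zeta')\in Z\times D_r:\phi(\zeta')\in C_{b'}\}.
\]
It projects properly onto $D_r$. Its projection $\pi:Y\to Z$ is not constant, because $\phi$ is transverse to $C_b$ at $x$.

By recurrence there are $n_j\to\infty$ with $f^{n_jN}\circ\phi\to\phi$ and $R^{n_j}(b)\to b$. Lifting to $\mathcal I$ near $(b,x)$, we find that $R^{n_j}\circ\pi\to\pi$ near $(b,\zeta)$. So $R^{n_j}$ tends to the identity near $b$. Since $\deg R\ge2$, this forces $Z=\Pp^1$, and $b$ belongs to a Siegel disk or a Herman ring $U$.

It remains to locate $\nu=\nu_0$. Consider a point of $Y$ above a parameter $\zeta'$ such that $\phi(\zeta')$ lies on only finitely many $C_{b'}$. Near this point, for large $j$, the maps $R^{n_j}\circ\pi$ take their values close to a finite set. So $\pi$ sends the point into the Fatou set of $R$. The other points of $Y$ are isolated. As $\pi$ is open and the Julia set is perfect, all of $\pi(Y)$ lies in the Fatou set. Since $Y$ is connected, $\pi(Y)\subset U$.

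In particular $\phi(0)\in C_{b'}$ for some $b'\in U$. The map $R$ has finitely many rotation domains, so $\nu$ charges $\bigcup_{b'\in U}C_{b'}$ for one of them. Theorem \ref{th1} is proved.

\section{The measures $T\wedge S$}

Let $\nu=T\wedge S$ be as in the introduction. We use the following result of \cite[\S3.2]{DT}. \emph{Locally on $\Pp^2$ there are currents $S^{(k)}\le S$, which in the cubes of a subdivision are integrals $\int[\Gamma]\,d\lambda_k(\Gamma)$ of analytic curves, such that $T\wedge S^{(k)}$ increases to $\nu$.} In particular, a Borel set that is $T_\Delta$-null for every holomorphic disk $\Delta$ is $\nu$-null.

\subsection{Entropy of the ergodic components}

\begin{lemma}\label{comp}
Almost every ergodic component of $\nu$ has entropy at least $\log d$.
\end{lemma}

\begin{proof}
Let $B_n(x,\epsilon)$ denote the dynamical balls, and fix $\eta>0$. By Yomdin's theorem \cite{Y}, there is $\epsilon>0$ with the following property. For any relatively compact piece $\Delta'$ of a holomorphic disk, the area of $f^j(\Delta'\cap B_j(x,2\epsilon))$, counted with multiplicity, is $O(e^{\eta j})$ uniformly in $x$.

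Let $\Delta\Subset\Delta'$, and let $\chi_j$ be cut-off functions equal to $1$ on $B(f^j(x),\epsilon)$ and supported in $B(f^j(x),2\epsilon)$. Let $\chi$ be the product of the $\chi_j\circ f^j$ for $j<n$, and of a cut-off function for $\Delta$ in $\Delta'$. Then $|dd^c\chi|\le Cn\sum_{j<n}f^{j*}\omega$. Writing $T=d^{-n}\big(f^{n*}\omega+dd^c(G\circ f^n)\big)$ and integrating by parts, we obtain
\[
T_\Delta(B_n(x,\epsilon))\le C_\Delta\,n^2e^{\eta n}d^{-n}.
\]

Consider the set of points whose ergodic component has entropy less than $\log d-2\eta$. By the Brin--Katok theorem it is, up to a null set, a countable union of sets that can be covered, for all large $n$, by $d^ne^{-2\eta n}$ balls $B_n(x,\epsilon)$. These sets are $T_\Delta$-null for every $\Delta$, hence $\nu$-null.
\end{proof}

Theorem \ref{th2} follows. If $\chi_1(x)<0$, the local stable manifold of $x$ is a Fatou disk. Conversely, Theorem \ref{th1} applies to almost every component that charges $\{\rho>0\}$. These components have entropy exactly $\log d$, because a larger entropy forces two positive exponents \cite{Dup}.

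\subsection{Proof of Theorem \ref{th3}}

Let $A$ be the set of points satisfying the hypothesis but not the conclusion, and suppose that $\sigma_T(A)>0$. The measure $\sigma_T$ is an average of the $T_\ell$. So there is a line $\ell$, contained in no preimage of the critical set, with $T_\ell(A)>0$. Put
\[
\nu_n=T\wedge S_n=\frac1n\sum_{j<n}f^j_*T_\ell,\qquad\nu_n^A=\frac1n\sum_{j<n}f^j_*(1_AT_\ell).
\]
Along a subsequence, $S_n\to S$ and $\nu_n^A\to\nu^A\le\nu=T\wedge S$. Since $\rho$ is upper semicontinuous, Fatou's lemma gives $\int\rho\,d\nu^A>0$.

By Theorem \ref{th2}, $\nu^A$ charges the projection of a compact Pesin set $\hat K$, made of typical points of saddle components of entropy $\log d$. We may take $\hat K$ so small that its local stable manifolds form a compact family $\Lc$ of disjoint graphs in a box $V$. (See \cite[\S2]{Da} for Pesin theory in this setting, including the case $\chi_1=-\infty$.) A point whose orbit reaches $\Lc$ without meeting the critical set satisfies the conclusion of the theorem. Hence $\nu_n^A(\Lc)=0$ for all $n$.

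\paragraph{1) The holonomy of $\Lc$ preserves the slices of $T$.}
This is the argument of \cite[\S4]{BLS} and \cite{Da}, which we recall. Let $\Gamma,\Gamma'$ be two transversals. Let $E\subset\Gamma\cap\Lc$ be a compact set on which the holonomy $\hol$ to $\Gamma'$ is defined, and let $\epsilon>0$.

Choose a larger Pesin set $\hat K'$ with the following property. For infinitely many $n$, the set $E_n$ of points of $E$ lying on the leaf of some $\hy\in\hat K$ with $\hf^n\hy\in\hat K'$ has mass at least $T_\Gamma(E)-\epsilon$. Cover the projection of $\hat K'$ by small Pesin boxes $V_i$. Take test functions $\chi_i\ge0$ in $V_i$ with $\sum\chi_i\le1$, and with equality near this projection.

Let $x\in E_n$ with $\chi_i(f^n(x))>0$, and let $\tau$ be the component of $V\cap f^{-n}(V_i)$ containing $x$. By the graph transform, $\tau$ is exponentially close to the leaf of $x$. Moreover $f^n$ maps $\tau\cap\Gamma$ and $\tau\cap\Gamma'$ isomorphically onto two exponentially close graphs across $V_i$. Since $T$ has a continuous potential, the integrals of $\chi_i\circ f^n$ over $\tau$ against $T_\Gamma$ and $T_{\Gamma'}$ differ by $o(d^{-n})$.

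There are $O(d^n)$ such components, because $f^n(\Gamma)$ has area $O(d^n)$. Summing and letting $n\to\infty$, we get $T_\Gamma(E)-\epsilon\le T_{\Gamma'}(\hol(E))$. By symmetry, $T_\Gamma(E)=T_{\Gamma'}(\hol(E))$.

\paragraph{2) Conclusion.}
Let $L$ be the current obtained by integrating the leaves of $\Lc$ against this transverse measure. It is positive and closed in $V$. The tangencies between $\Lc$ and a curve not contained in a leaf are isolated \cite[Lemma 6.4]{BLS}. Hence $L\wedge[\Gamma]=1_\Lc T_\Gamma$ for every curve $\Gamma$.

Slicing by families of parallel lines shows that $L\le T$. So $L$ has continuous potentials \cite[Lemma 8.2]{BLS}. It follows that in $V$
\[
1_\Lc\nu_n=L\wedge S_n\longrightarrow L\wedge S\ \ge\ \lim_kL\wedge S^{(k)}=1_\Lc\nu.
\]
Since $\nu_n^A\le\nu_n-1_\Lc\nu_n$, we obtain $\nu^A\le\nu-1_\Lc\nu$ in $V$. Thus $\nu^A(\Lc)=0$, contrary to the choice of $\hat K$. This proves Theorem \ref{th3}.

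\section{Examples}

The second case of Theorem \ref{th1} occurs in de Th\'elin's example \cite[\S6]{DT}. There $f(z,w)=(R(z),R(w))$, where $R$ is a quadratic polynomial with a Siegel disk $U$. The measure is the product of the rotation-invariant measure on an invariant circle of $U$ with the equilibrium measure of $R$. The Fatou disks are the $U\times\{w\}$, and the rotating family consists of the vertical lines.

A rotating family need not be a pencil, and Herman rings do occur. Let $R$ be a rational map with a Herman ring $U$, and let $f$ be the map induced by $R\times R$ on $\mathrm{Sym}^2\Pp^1=\Pp^2$. The lines $C_b=\{\{b,w\}:w\in\Pp^1\}$ are tangent to a conic, and $f(C_b)=C_{R(b)}$. The image of the analogous product measure has entropy $\log d$, a zero exponent, and Fatou disks through almost every point.

Finally, Dujardin's maps \cite{Du2}, for which Fatou disks are missing on a set of positive trace measure outside $\supp\mu$, are skew products over a polynomial with a Siegel disk. They too have a rotating family. They therefore do not rule out that every ergodic measure of entropy $\log d$ giving no mass to $\supp\mu$ is a saddle measure, as soon as $f$ has no such family. We leave this question open.

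\begin{thebibliography}{QXZ}
\bibitem[At]{At} G. Atkinson, Recurrence of co-cycles and random walks, J. London Math. Soc. 13 (1976).
\bibitem[AV]{AV} A. Avila and M. Viana, Extremal Lyapunov exponents: an invariance principle and applications, Invent. Math. 181 (2010).
\bibitem[BBD]{BBD} F. Berteloot, F. Bianchi and C. Dupont, Dynamical stability and Lyapunov exponents for holomorphic endomorphisms of $\Pp^k$, Ann. Sci. \'Ec. Norm. Sup\'er. 51 (2018).
\bibitem[BK]{BK} M. Brin and A. Katok, On local entropy, Lecture Notes in Math. 1007 (1983).
\bibitem[BLS]{BLS} E. Bedford, M. Lyubich and J. Smillie, Polynomial diffeomorphisms of $\C^2$, IV, Invent. Math. 112 (1993).
\bibitem[CD]{CD} S. Cantat and R. Dujardin, Random dynamics on real and complex projective surfaces, arXiv:2006.04394.
\bibitem[Da]{Da} S. Daurat, Hyperbolic saddle measures and laminarity for holomorphic endomorphisms of $\Pp^2\C$, arXiv:1603.08036.
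\bibitem[DJ]{DJ} M. Dabija and M. Jonsson, Endomorphisms of the plane preserving a pencil of curves, arXiv:math/0703050.
\bibitem[DT]{DT} H. de Th\'elin, Sur la construction de mesures selles, Ann. Inst. Fourier 56 (2006).
\bibitem[Du1]{Du1} R. Dujardin, Fatou directions along the Julia set for endomorphisms of $\C\Pp^k$, J. Math. Pures Appl. 98 (2012).
\bibitem[Du2]{Du2} R. Dujardin, A non-laminar dynamical Green current, Math. Ann. 365 (2016).
\bibitem[Dup]{Dup} C. Dupont, Large entropy measures for endomorphisms of $\C\Pp^k$, Israel J. Math. 192 (2012).
\bibitem[Fa]{Fa} N. Fakhruddin, The algebraic dynamics of generic endomorphisms of $\Pp^n$, Algebra Number Theory 8 (2014).
\bibitem[FP]{FP} C. Favre and J.V. Pereira, Webs invariant by rational maps on surfaces, arXiv:1410.3133.
\bibitem[FS1]{FS1} J.E. Forn{\ae}ss and N. Sibony, Complex dynamics in higher dimension II, Ann. of Math. Stud. 137 (1995).
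\bibitem[FS2]{FS2} J.E. Forn{\ae}ss and N. Sibony, Classification of recurrent domains for some holomorphic maps, Math. Ann. 301 (1995).
\bibitem[FS3]{FS3} J.E. Forn{\ae}ss and N. Sibony, Hyperbolic maps on $\Pp^2$, Math. Ann. 311 (1998).
\bibitem[Ga]{Ga} J. Garnett, \emph{Bounded analytic functions}, Academic Press, 1981.
\bibitem[LW]{LW} F. Ledrappier and P. Walters, A relativised variational principle for continuous transformations, J. London Math. Soc. 16 (1977).
\bibitem[Mi]{Mi} J. Milnor, On the Betti numbers of real varieties, Proc. Amer. Math. Soc. 15 (1964).
\bibitem[QXZ]{QXZ} M. Qian, J.-S. Xie and S. Zhu, \emph{Smooth ergodic theory for endomorphisms}, Lecture Notes in Math. 1978 (2009).
\bibitem[QZ]{QZ} M. Qian and S. Zhu, SRB measures and Pesin's entropy formula for endomorphisms, Trans. Amer. Math. Soc. 354 (2002).
\bibitem[Si]{Si} Y.-T. Siu, \emph{Techniques of extension of analytic objects}, Dekker, 1974.
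\bibitem[Ta]{Ta} J. Taflin, Speed of convergence towards attracting sets for endomorphisms of $\Pp^k$, arXiv:1110.5569.
\bibitem[Ue]{Ue} T. Ueda, Fatou sets in complex dynamics on projective spaces, J. Math. Soc. Japan 46 (1994).
\bibitem[XZ]{XZ} D. Xu and J. Zhang, On holomorphic partially hyperbolic systems, arXiv:2401.04310.
\bibitem[Y]{Y} Y. Yomdin, Volume growth and entropy, Israel J. Math. 57 (1987).
\end{thebibliography}

\end{document}
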